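\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\alambda}{\vec{\lambda}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title[A short proof of the orientation theorem for rayless graphs]{A short proof of the strong Nash-Williams orientation theorem for rayless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Pitz and Stegemann showed that Nash-Williams' strong orientation theorem extends from finite graphs to rayless graphs.

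    We give a short proof that treats all cardinalities at once.
    We find edge-disjoint cycles such that every infinite bond meets as many of them as it has edges, direct these cycles, and orient the remaining edges by compactness.
\end{abstract}

\maketitle

\section{Introduction}

Given distinct vertices $x,y$ of a multigraph $G$, write $\lambda(x,y)$ for the largest cardinality of a set of edge-disjoint $x$--$y$ paths.
Once $G$ is oriented, write $\alambda(x,y)$ for the corresponding number of paths directed from $x$ to $y$.
The orientation is called \textbf{well-balanced} if all such pairs satisfy
\[
    \alambda(x,y) \geq \floor{\lambda(x,y)/2},
\]
where $\floor{\kappa/2}$ means $\kappa$ when $\kappa$ is an infinite cardinal.

Nash-Williams \cite{NW} proved in 1960 that finite multigraphs have well-balanced orientations, and deduced this from his theorem on odd-vertex pairings.
For infinite multigraphs, progress came first on the weaker question of how much edge-connectivity forces a $k$-arc-connected orientation, see Thomassen \cite{Th} and Assem, Koloschin and Pitz \cite{AKP}.
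In 2024, Pitz and Stegemann obtained the full statement for graphs without a ray, that is, without a one-way infinite path.

\begin{restatable}[Pitz and Stegemann \cite{PS}]{theorem}{mainthm}\label{thm:main}
    Every rayless graph has a well-balanced orientation.
\end{restatable}

They treat countable graphs by transfinite induction on Schmidt's rank \cite{Sch}, contracting sets of vertices and lifting orientations back from the contracted graphs.
They then reduce the general case to the countable one by means of Laviolette's theorem on bond-faithful decompositions \cite{La}.
Recently, Assem, Mahmoud and Miraftab \cite{AMM} proved that every graph, rayless or not, has a well-balanced orientation.
For countable graphs they build a tree of $2$-edge-connected pieces, apply a theorem of Kir\'aly and Szigeti \cite{KS} to finite graphs in which pieces are replaced by gadgets, and show that in the limit all arcs of a piece lie on suitable directed cycles.
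For uncountable graphs they use the reduction from \cite{PS}.
So both proofs of Theorem~\ref{thm:main} pass through the countable case and Laviolette's theorem.

In this note we give a direct proof, which needs no reduction to countable graphs, no transfinite induction and no contractions.
It rests on the following fact about undirected graphs.

\begin{restatable}{theorem}{cyclethm}\label{thm:cycles}
    Every connected rayless graph contains a set $\C$ of edge-disjoint cycles such that each infinite bond $F$ shares an edge with $|F|$ many cycles in $\C$.
\end{restatable}

Directing these cycles takes care of all infinite bonds, however the other edges are oriented.
The finite bonds can then be handled by compactness.
Besides compactness and Menger's theorem, we quote only Nash-Williams' pairing theorem for finite graphs, which also underlies the finite theorems quoted in \cite{PS} and \cite{AMM}.

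Several of the ideas have been used before.
That odd-vertex pairings allow one to prescribe the orientation of an Eulerian subgraph of a finite graph is known, see \cite{KS} and \cite[Theorem~5.1]{AKP}.
Thomassen \cite[Theorem~11]{Th} controls infinite cuts by directed cycles, and \cite{AMM} combines this with compactness for the finite cuts.
The tree in Section~\ref{sec:cycles} is a variant of the usual construction of a normal spanning tree \cite[Chapter~8]{Di}, with finite cores as in \cite{AMM}, and sorting components by their finite neighbourhoods is a step in \cite{PS}.
What is new is Theorem~\ref{thm:cycles}, which lets us fix the cycles before any edge is oriented, and for bonds of all cardinalities together.

\section{Preliminaries}

Our notation follows \cite{Di}.
Graphs have no loops, but any number of parallel edges, and two parallel edges form a cycle.
A set of vertices is \textbf{connected} if it is non-empty and induces a connected subgraph.

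For $A \subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in $A$.
The \textbf{cut} $\delta(A) = \delta_G(A)$ is the set of edges with exactly one endvertex in $A$.
If $G$ is oriented, $\delta^+(A)$ consists of those edges of $\delta(A)$ that are directed out of $A$.
In a connected graph, $\delta(A)$ is a \textbf{bond} if both $A$ and its complement are connected.
Note that $\lambda(x,y) \leq |\delta(A)|$ whenever $x \in A$ and $y \notin A$.

We use Menger's theorem in the following form.

\begin{lemma}\label{lem:menger}
    Let $x,y$ be distinct vertices of a connected graph $G$, and let $G$ be oriented.
    Then there is a bond $\delta(A)$ with $x \in A$, $y \notin A$ and $|\delta^+(A)| \leq \alambda(x,y)$.
\end{lemma}

\begin{proof}
    By Menger's theorem there is a set $S$ with $x \in S$, $y \notin S$ and $|\delta^+(S)| \leq \alambda(x,y)$.
    (For finite $\alambda(x,y)$, the augmenting path proof works in graphs of any size.
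    For infinite $\alambda(x,y)$, delete the edges of a maximal set of edge-disjoint directed $x$--$y$ paths, and let $S$ consist of the vertices still reachable from $x$.)

    Let $X$ be the vertex set of the component of $G[S]$ containing $x$, and $B$ that of the component of $G - X$ containing $y$.
    Then $A := V(G) \setminus B$ is connected, because every component of $G - X$ has a neighbour in $X$.
    Each edge of the bond $\delta(A)$ joins $X$ to a vertex outside $S$, so $\delta^+(A) \subseteq \delta^+(S)$.
\end{proof}

\begin{theorem}[{Nash-Williams' pairing theorem \cite[Theorem~2]{NW}}]\label{thm:pairing}
    For every finite graph $H$ there is a perfect matching $M$ of its vertices of odd degree, consisting of new edges, such that
    \[
        |\delta_H(A)| - |\delta_M(A)| \geq 2\floor{\lambda_H(x,y)/2}
    \]
    for all $A \subseteq V(H)$, $x \in A$ and $y \in V(H) \setminus A$.
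\end{theorem}

\section{Directed cycles and finite cuts}

We first show that, in any graph, directing edge-disjoint cycles does no harm to the finite cuts.

\begin{lemma}\label{lem:finite}
    Let $\C$ be a set of edge-disjoint cycles in a graph $G$.
    Then $G$ has an orientation in which every cycle in $\C$ is directed and
    \begin{equation}\label{eq:finite}
        |\delta^+(A)| \geq \floor{\lambda(x,y)/2}
        \quad \text{whenever $\delta(A)$ is finite, $x \in A$ and $y \notin A$.}
    \end{equation}
\end{lemma}

\begin{proof}
    Direct every cycle in $\C$.
    The orientations of the remaining edges form a compact product of two-point spaces, and each instance of \eqref{eq:finite} depends on only finitely many edges.
    So it is enough to satisfy finitely many instances $(A_i,x_i,y_i)$.

    Choose a finite subgraph $H \subseteq G$ that contains, for each $i$, the vertices $x_i,y_i$, the cut $\delta(A_i)$, and $\lambda(x_i,y_i)$ edge-disjoint $x_i$--$y_i$ paths.
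    After adding the finitely many cycles in $\C$ that share an edge with $H$, every cycle in $\C$ is either contained in $H$ or edge-disjoint from it.
    Let $M$ be given by Theorem~\ref{thm:pairing} for $H$.
    All degrees in $H + M$ are even, and they stay even when we delete the edges of the cycles in $\C$.
    So the remaining edges of $H + M$ decompose into cycles, which we direct as well.
    Edges of $G$ that still have no direction are oriented arbitrarily.

    Put $d := |\delta_G(A_i)|$ and $m := |\delta_M(A_i \cap V(H))|$.
    As $H + M$ is now an edge-disjoint union of directed cycles, exactly $(d+m)/2$ of its edges leave $A_i$.
    At most $m$ of them lie in $M$, and hence
    \[
        |\delta^+(A_i)| \geq (d-m)/2 \geq \floor{\lambda_H(x_i,y_i)/2} = \floor{\lambda(x_i,y_i)/2}. \qedhere
    \]
\end{proof}

\section{Edge-disjoint cycles in rayless graphs}\label{sec:cycles}

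\subsection{The tree of regions}

Let $G$ be a connected rayless graph.

\begin{definition}
    We recursively define certain connected sets $R \subseteq V(G)$ with $N(R)$ finite, called \textbf{regions}.
    The first region is $V(G)$.
    Given a region $R$, choose as its \textbf{core} a finite connected set $K_R \subseteq R$ that contains a neighbour of every vertex in $N(R)$.
    The vertex sets of the components of $G[R \setminus K_R]$ are again regions, the \textbf{children} of $R$.
\end{definition}

A core exists because $R$ is connected and $N(R)$ is finite.
Every child $S$ of $R$ satisfies
\begin{equation}\label{eq:nbhd}
    N(S) \subseteq K_R \cup N(R),
\end{equation}
so $N(S)$ is indeed finite.
The regions form a tree $T$ with root $V(G)$, and their cores are pairwise disjoint.
Write $E_R$ for the set of edges with one endvertex in $K_R$ and the other in $K_R \cup N(R)$.

\begin{lemma}\label{lem:regions}
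    The tree $T$ is rayless, the cores cover $V(G)$, and the sets $E_R$ are pairwise disjoint.
\end{lemma}

\begin{proof}
    Let $S$ be a child of $R$.
    As $R$ is connected, some vertex of $K_R$ lies in $N(S)$, and this vertex has a neighbour in $K_S$.
    So if there were an infinite sequence of regions, each a child of the one before, we could traverse their cores in turn and obtain a ray in $G$.
    Hence there is no such sequence, and $T$ is rayless.
    A vertex that lies in no core would lie in all terms of such a sequence, so the cores cover $V(G)$.

    By \eqref{eq:nbhd} and induction, $N(R)$ is covered by the cores of the proper ancestors of $R$.
    Thus an edge $e \in E_R$ determines $R$: it is the smallest region whose core contains an endvertex of $e$.
\end{proof}

\subsection{Constructing the cycles}

\cyclethm*

\begin{proof}
    We may assume that the given graph $G$ is simple.
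    Indeed, subdividing every edge once yields a simple connected rayless graph whose cycles are the subdivided cycles of $G$.
    A bond $\delta(A)$ of $G$ becomes a bond consisting of one half of each of its edges if we add to $A$ all new vertices adjacent to $A$.

    For a finite set $U \subseteq V(G)$, let $\R_U$ be the set of regions $R$ with $N(R) = U$.
    Whenever $\R_U$ is infinite and $|U| \geq 2$, split $\R_U$ into pairs, and label these pairs with the finitely many two-element subsets of $U$ so that each label occurs $|\R_U|$ times.
    For a pair $\{R,S\}$ with label $\{u,v\}$, take one $u$--$v$ path through $K_R$ and one through $K_S$.
    Together they form a cycle that contains $u$ and $v$ and has all its edges in $E_R \cup E_S$.
    Let $\C$ be the set of these cycles.
    No region belongs to two pairs, so the cycles are edge-disjoint by Lemma~\ref{lem:regions}.

    Now let $F = \delta(A)$ be an infinite bond, and put $B := V(G) \setminus A$.
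    Let $\kappa$ be the number of cycles in $\C$ that have an edge in $F$.
    Clearly $\kappa \leq |F|$.
    By considering a label $\{u,v\}$ with $u \in A$ and $v \in B$, we see that
    \begin{equation}\label{eq:class}
        \text{if $U$ meets both $A$ and $B$, then $\R_U$ is finite or $|\R_U| \leq \kappa$.}
    \end{equation}

    The regions that contain an endvertex of an edge in $F$ form a subtree $T_F$ of $T$.
    Since $G$ is simple, there are $|F|$ such endvertices.
    They are covered by the finite cores of the regions in $T_F$, and so $|T_F| \geq |F|$.

    \begin{claim}
        For every region $R$ in $T_F$, the number of its children in $T_F$ is finite or at most $\kappa$.
    \end{claim}

    \begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\Diamond$}
        Let $S$ be a child of $R$ in $T_F$, so that $S \cup N(S)$ meets both $A$ and $B$.
        If $N(S)$ misses $A$, then $S$ meets $A$, and as $A$ is connected we get $A \subseteq S$.
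        The children of $R$ are disjoint, so this happens for at most one of them.
        The same holds for $B$.
        By \eqref{eq:nbhd}, all other children of $R$ in $T_F$ lie in the finitely many sets $\R_U$ for which $U \subseteq K_R \cup N(R)$ meets both $A$ and $B$.
        Now apply \eqref{eq:class}.
    \end{proof}

    If $\kappa$ were finite, the infinite tree $T_F$ would be locally finite and so contain a ray, contrary to Lemma~\ref{lem:regions}.
    So $\kappa$ is infinite, and by the claim each of the countably many levels of $T_F$ has size at most $\kappa$.
    Therefore $|F| \leq |T_F| \leq \kappa$.
\end{proof}

\section{Well-balanced orientations of rayless graphs}

It remains to put the two previous sections together.

\mainthm*

\begin{proof}
    As components can be oriented separately, let $G$ be a connected rayless graph.
    Take a set $\C$ of cycles as in Theorem~\ref{thm:cycles}, and orient $G$ as in Lemma~\ref{lem:finite}.
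    Given distinct vertices $x,y$, Lemma~\ref{lem:menger} provides a bond $\delta(A)$ with $x \in A$, $y \notin A$ and $\alambda(x,y) \geq |\delta^+(A)|$.

    If $\delta(A)$ is finite, then $|\delta^+(A)| \geq \floor{\lambda(x,y)/2}$ by \eqref{eq:finite}.
    If $\delta(A)$ is infinite, it meets $|\delta(A)|$ many edge-disjoint directed cycles.
    Each of them has an edge leaving $A$, so $|\delta^+(A)| = |\delta(A)| \geq \lambda(x,y)$.
    In both cases $\alambda(x,y) \geq \floor{\lambda(x,y)/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP}
A.~Assem, M.~Koloschin and M.~Pitz,
\emph{The Nash-Williams orientation theorem for graphs with countably many ends},
European J. Combin. \textbf{124} (2025), 104043.

\bibitem{AMM}
A.~Assem, M.~A.~Mahmoud and B.~Miraftab,
\emph{Nash-Williams' orientation theorems for infinite graphs},
arXiv:2611.33366 (2026).

\bibitem{Di}
R.~Diestel,
\emph{Graph Theory}, 5th ed.,
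Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem{KS}
Z.~Kir\'aly and Z.~Szigeti,
\emph{Simultaneous well-balanced orientations of graphs},
J. Combin. Theory Ser. B \textbf{96} (2006), 684--692.

\bibitem{La}
F.~Laviolette,
\emph{Decompositions of infinite graphs: I---bond-faithful decompositions},
J. Combin. Theory Ser. B \textbf{94} (2005), 259--277.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams,
\emph{On orientations, connectivity and odd-vertex-pairings in finite graphs},
Canad. J. Math. \textbf{12} (1960), 555--567.

\bibitem{PS}
M.~Pitz and J.~Stegemann,
\emph{The strong Nash-Williams orientation theorem for rayless graphs},
arXiv:2409.10378 (2024).

\bibitem{Sch}
R.~Schmidt,
\emph{Ein Ordnungsbegriff f\"ur Graphen ohne unendliche Wege mit einer Anwendung auf $n$-fach zusammenh\"angende Graphen},
Arch. Math. \textbf{40} (1983), 283--288.

\bibitem{Th}
C.~Thomassen,
\emph{Orientations of infinite graphs with prescribed edge-connectivity},
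Combinatorica \textbf{36} (2016), 601--621.

\end{thebibliography}

\end{document}
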